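# Effective Sample Sizes and Minimax Risk for Large Volatility Matrices Based on Non-Synchronous High-Frequency Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergence rates for large volatility matrix estimators are usually stated in terms of one synchronized sample size, while efficiency theory fixes the number of assets. Neither tells us how accurately the risk of a given portfolio can be measured in a large market. In this paper, we answer this question for Poisson trading times, with any number of assets and arbitrary correlations, trading intensities and noise levels. Let $\Sigma$ bound the instantaneous volatility matrix, and let $P$ solve an explicit Riccati equation. Provided that $P\preceq\Sigma$, we show that the minimax mean squared error for every linear functional $\operatorname{tr}(A\Gamma)$ of the integrated volatility matrix is $8\operatorname{tr}(A\Sigma AP)$, up to one logarithmic factor. When microstructure noise dominates, the logarithm disappears and the constant 8 is asymptotically exact, uniformly in the dimension and the condition number. A single unbiased estimator attains the upper bound for all $A$, with only two finite moments. The lower bound rests on a new inequality for the expected resolvent of a Poisson sample. We also obtain the minimax risk in the relative Frobenius norm, sub-Weibull concentration, and a procedure that learns $\Sigma$ from the data.

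## 1 Introduction

High-frequency prices are used to measure the risk of portfolios of many assets. These prices contain heavy-tailed microstructure noise, and different assets trade at different times. Estimators designed for such data include those of Zhou (1996) and Hayashi and Yoshida (2005), pre-averaging (Jacod et al., 2009), and Kalman-filter quasi-likelihood (Corsi et al., 2015; Shephard and Xiu, 2017). For a large number of assets, entrywise estimates are usually regularized under a sparse or factor structure (Tao et al., 2013; Fan and Kim, 2018). Shin, Kim and Fan (2021) extended this approach to noise with only $2\alpha$ moments, $1<\alpha\le2$. They obtained the entrywise rate $n^{-(\alpha-1)/(2\alpha)}$ from $n$ synchronized observations and a matching lower bound within a class of pre-averaging procedures. They left the role of the observation times open.

Sharp results over all estimators are available in fixed dimension. Gloter and Jacod (2001) and Reiß (2011) treated one asset. Bibinger et al. (2014) found the multivariate efficiency bound, and Holtz (2018) proved the corresponding convolution theorem; see also Ogihara (2015, 2018) for parametric models. With fixed dimension and fixed noise, non-synchronization has no first-order effect. However, this limit does not describe a hedged portfolio whose variance is tiny compared with that of its legs, or an index of very many assets. Worst-case rates over sparse classes do not distinguish between such portfolios either.

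In this paper, we determine how much information the data contain about each portfolio, and about every other linear functional of the integrated volatility matrix $\Gamma$. Suppose that asset $i$ trades with intensity $n_i$ and has noise variance $\eta_i\ge0$, and that the instantaneous volatility matrix is bounded by $\Sigma$. Let $P$ be the positive definite solution of

$$P\,\operatorname{diag}\Big(\frac{n_i}{P_{ii}+\eta_i}\Big)\,P=\Sigma. \tag{1.1}$$

If $P\preceq\Sigma$, then for every symmetric $A$ we prove

$$\frac{c\,\operatorname{tr}(A\Sigma AP)}{\log(e+\sum_i n_i)}\ \le\ \inf_{\hat T}\sup \mathrm E\{\hat T-\operatorname{tr}(A\Gamma)\}^2\ \le\ 8\operatorname{tr}(A\Sigma AP),$$

with a universal constant $c>0$. Thus a portfolio $w$ has its own *effective sample size*, $w^\top\Sigma w/w^\top Pw$, and the condition $P\preceq\Sigma$ says only that this number is always at least one. It can be polynomially larger or smaller than the number of trades per asset.

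Equation (1.1) is a continuous-time form of the modified Riccati equation, which is known to bound the error of a randomly sampled Kalman filter from above (Sinopoli et al., 2004; Gupta et al., 2006; Al Ahdab et al., 2025). The main difficulty is the converse. Self-consistent formulas of this type go back to Marchenko and Pastur (1967). In Gaussian process regression they are approximations, and in general not bounds (Sollich and Halees, 2002), while the rigorous bound of Opper and Vivarelli (1999) degenerates as the noise vanishes. We prove a version that holds as an operator inequality for Poisson designs in any Hilbert space (Lemma 2). A Brownian scaling argument then closes the inequality with no loss in the dimension (Lemma 3).

Section 2 describes the model, and Section 3 defines the estimator. Section 4 gives the upper and lower bounds. Section 5 applies them to large matrices, heavy tails and unknown $\Sigma$. Section 6 concludes, and the Appendix contains the proofs.

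## 2 The model setup

We write $A\preceq B$ when $B-A$ is positive semi-definite. The spectral, Frobenius and trace norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The vector $e_i$ is the $i$-th coordinate vector, and $x^{\otimes2}=xx^\top$. The letters $c$ and $C$ denote positive universal constants.

The true log-price $X(t)\in\mathbb R^p$, $t\in[0,1]$, is a square-integrable martingale for a filtration $(\mathcal F_t)$, with $\langle X\rangle_t=\int_0^t\gamma(s)\,ds$. The parameter of interest is the quadratic variation

$$\Gamma=[X,X]_1 .$$

It equals $\int_0^1\gamma(s)\,ds$ when $X$ is continuous, and otherwise includes the jump variation.

Let $t_1<\dots<t_K$ be the trading times of all assets together, and let $i_k$ be the asset traded at $t_k$. We observe the pairs $(t_k,i_k)$ and the prices

$$Y_k=X_{i_k}(t_k)+\epsilon_k,\qquad k=1,\dots,K.$$

We also observe $X(0)$ and $X(1)$, which idealizes the opening and closing auctions. This convention strengthens the lower bounds. Remark 2 treats the upper bound without it.

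The market is described by intensities $n_i>0$, noise variances $\eta_i\ge0$, and a positive definite matrix $\Sigma$ that bounds $\gamma(t)$. We put $N=\sum_in_i$. These quantities are taken as known, except that $\Sigma$ is learned in Section 5.3.

## 3 Forward–backward realized volatility estimator

We write (1.1) as

$$PD^{-1}P=\Sigma,\qquad D=\operatorname{diag}\{(P_{ii}+\eta_i)/n_i\}. \tag{3.1}$$

**Definition 1.** The *effective sample sizes* $m_1,\dots,m_p$ are the eigenvalues of

$$M=\Sigma^{1/2}P^{-1}\Sigma^{1/2}=(\Sigma^{1/2}D^{-1}\Sigma^{1/2})^{1/2}.$$

We put $m_*=\min_jm_j$ and $\rho=\max_iP_{ii}/\eta_i\in(0,\infty]$.

When $\Sigma$ is replaced by another matrix $S$, we write $P(S)$, $D(S)$ and $m_*(S)$.

**Proposition 1.**

*(a) Equation (3.1) has a unique positive definite solution.*

*(b) If $0\prec S\preceq t\Sigma$ with $t\ge1$, then $D(S)\preceq tD$ and $P(S)\preceq tP$.*

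*(c) We have $m_*D\preceq P\preceq\Sigma/m_*$ and $\sum_jm_j=\sum_in_iP_{ii}/(P_{ii}+\eta_i)\le N$.*

*(d) We have $\rho\le x+\sqrt x$, where $x=\max_i\Sigma_{ii}/(n_i\eta_i)$.*

Without noise, part (c) says that the effective sample sizes add up to the expected number of trades. The proof of (a) gives a geometrically convergent iteration for computing $P$.

Define the gain vectors $g_i=Pe_i/(P_{ii}+\eta_i)$. We run one filter forward from $F_0=X(0)$ and another backward from $B_{K+1}=X(1)$:

$$F_k=F_{k-1}+g_{i_k}(Y_k-e_{i_k}^\top F_{k-1}),\qquad B_k=B_{k+1}+g_{i_k}(Y_k-e_{i_k}^\top B_{k+1}).$$

The forward–backward realized volatility (FBRV) estimator is

$$\hat\Gamma=\sum_{k=1}^K\big\{(B_{k+1}-F_{k-1})^{\otimes2}-(B_{k+1}-F_k)^{\otimes2}\big\}+(B_{K+1}-F_K)^{\otimes2}. \tag{3.2}$$

It uses every trade and needs neither synchronization nor a bias correction. The use of two opposite filters comes from smoothing theory (Fraser and Potter, 1969). For the gains $g_i=e_i$, the diagonal entries of (3.2) reduce to the estimator of Zhou (1996), and the off-diagonal entries to that of Hayashi and Yoshida (2005).

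## 4 Theoretical properties of the FBRV estimator

**Assumption 1.**

(a) $\gamma(t)\preceq\Sigma$ for all $t$.

(b) The trades of asset $i$ form a counting process with $(\mathcal F_t)$-intensity $\lambda_i(t)$. The function $\lambda_i$ is $\mathcal F_0$-measurable, and $n_i\le\lambda_i(t)\le\kappa n_i$. No two of these processes jump together, and none jumps together with $X$.

(c) The noise $\epsilon_k$ is $\mathcal F_{t_k}$-measurable, with $\mathrm E(\epsilon_k\mid\mathcal F_{t_k-},i_k)=0$ and $\mathrm E(\epsilon_k^2\mid\mathcal F_{t_k-},i_k)\le\eta_{i_k}$.

**Remark 1.** The volatility may be stochastic, arbitrarily rough, and subject to leverage. The noise and the jumps need no moments beyond the second. The estimator does not use $\kappa$ or the functions $\lambda_i$.

For a symmetric matrix $A$, define

$$V(A)=8\operatorname{tr}(A\Sigma AP).$$

**Theorem 1 (Upper bound).** *Under Assumption 1, $\mathrm E(\hat\Gamma-\Gamma)=0$, and for every symmetric $A$,*

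$$\mathrm E\big[\operatorname{tr}\{A(\hat\Gamma-\Gamma)\}\big]^2\le\frac{1+\kappa}{2}\,V(A).$$

For $\kappa=1$ and a portfolio $w$, the bound is $8(w^\top\Sigma w)^2/m(w)$, where $m(w)=w^\top\Sigma w/w^\top Pw$.

**Remark 2.** Let $\kappa=1$ and $m_*\ge1$. Suppose that the filters start from $X(0)+\epsilon_o$ and $X(1)+\epsilon_c$, where $\epsilon_o$ is $\mathcal F_0$-measurable and

$$\mathrm E\,\epsilon_o^{\otimes2}\preceq2P,\qquad \mathrm E(\epsilon_c\mid\mathcal F_1)=0,\qquad \mathrm E(\epsilon_c^{\otimes2}\mid\mathcal F_1)\preceq2P.$$

Then Theorem 1 holds for $\hat\Gamma-\epsilon_o^{\otimes2}-\epsilon_c^{\otimes2}$, with the bound $6V(A)$. For a portfolio, the two extra terms have total mean at most $\{2V(ww^\top)/m_*\}^{1/2}$, which is negligible for large $m_*$. If only crude starting values are available, with $\beta P$ in place of $2P$, it suffices to run the filters first over margins of length $m_*^{-1}\log\beta$ on either side of $[0,1]$.

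We next ask whether any estimator can do better. Define

$$\operatorname{Risk}(A)=\inf_{\hat T}\ \sup\ \mathrm E\{\hat T-\operatorname{tr}(A\Gamma)\}^2,$$

where the infimum is over all estimators and the supremum is over all models satisfying Assumption 1 with $\kappa=1$. Let

$$L=\log\{e+\min(\rho,N)\}.$$

**Theorem 2 (Lower bound).** *Suppose that $m_*\ge1$. Then, for every symmetric $A$,*

*(a) $\operatorname{Risk}(A)\ge c\,V(A)/L$;*

*(b) $\operatorname{Risk}(A)\ge\big(1-C\rho^{1/5}-Cm_*^{-1/3}\big)V(A)$.*

*Both bounds hold already for constant volatility and Gaussian noise.*

Theorems 1 and 2 determine the minimax risk up to the factor $L$, with no restriction on the dimension, the condition number or the ratios of the intensities. By Proposition 1(d), $L$ is bounded when each noise variance $\eta_i$ is at least the variance $\Sigma_{ii}/n_i$ of an efficient return between trades. If $\min_in_i\eta_i/\Sigma_{ii}\to\infty$ and $m_*\to\infty$, then

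$$\operatorname{Risk}(A)=\{1+o(1)\}\,V(A)$$

uniformly in $A$, however fast $p$ grows.

**Remark 3.** If $P_{ii}+\eta_i$ is replaced by $\eta_i$ in (1.1), then $V(A)$ becomes the efficient variance of Bibinger et al. (2014) for constant volatility. Hence non-synchronous sampling acts as additional noise of variance $P_{ii}$. This is the error made in predicting the current price of asset $i$ from the earlier trades of all assets.

## 5 Application to large volatility matrix estimation

### 5.1 Relative Frobenius risk and factor models

Following Fan et al. (2013), let $\|B\|_\Sigma^2=p^{-1}\|\Sigma^{-1/2}B\Sigma^{-1/2}\|_F^2$.

**Corollary 1.** *Let $\kappa=1$ and $V_F=4(1+1/p)\sum_jm_j^{-1}$. Then $\mathrm E\|\hat\Gamma-\Gamma\|_\Sigma^2\le V_F$. If $m_*\ge p$, the minimax risk for this loss is at least*

$$\max\big\{c/L,\ 1-C\rho^{1/5}-C(p/m_*)^{1/3}\big\}\,V_F .$$

The effective sample sizes are explicit in homogeneous markets. Let $n_i=n$ and $\eta_i=\eta$. Suppose that $\Sigma^{1/2}$ has eigenvalues $\sigma_j$ and constant diagonal $\bar\sigma=p^{-1}\sum_j\sigma_j$. Then (3.1) is solved by $D=dI$ and $P=\sqrt d\,\Sigma^{1/2}$, where $nd=\bar\sigma\sqrt d+\eta$. Therefore

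$$m_j=\frac{\sigma_j}{\sqrt d}\asymp\frac{\sigma_j}{\bar\sigma/n+\sqrt{\eta/n}} .$$

Without noise, $m_j=n\sigma_j/\bar\sigma$. The $np$ trades are thus divided among the principal components in proportion to their standard deviations.

For the one-factor matrix $\Sigma=\mathbf 1\mathbf 1^\top+\varepsilon I$, with $p\ge2$ and $0<\varepsilon\le1$, the effective sample sizes have the following orders.

| | Equally weighted index | Portfolio with $w^\top\mathbf 1=0$ |
|---|---|---|
| $\eta=0$ | $n\min(p,\sqrt{p/\varepsilon})$ | $n\min(1,\sqrt{\varepsilon p})$ |
| $\eta\ge1/n$ | $\sqrt{np/\eta}$ | $\sqrt{n\varepsilon/\eta}$ |

For example, consider the variance of the spread $X_1-X_2$ when $\eta=0$ and $n\sqrt\varepsilon\ge C$. By Theorem 2 with $p=2$, every estimator that uses only these two assets has worst-case relative mean squared error at least $c/(n\sqrt\varepsilon\log n)$. The FBRV estimator achieves $C/n$ once $p\ge1/\varepsilon$. Hence every pairwise construction of a large volatility matrix can lose a polynomial factor.

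### 5.2 Concentration under heavy-tailed noise

Given $\delta\in(0,1/4)$, assign the trades independently and uniformly to $k=\lceil8\log(2/\delta)\rceil$ groups. Compute (3.2) from each group with the same gains $g_i$. Let $\hat T_\delta(A)$ be the median of the $k$ resulting estimates of $\operatorname{tr}(A\Gamma)$.

**Theorem 3.** *Let Assumption 1 hold with $\kappa=1$. Suppose that $X$ is continuous, that each asset has an i.i.d. noise sequence, and that $X$, the trading times and these sequences are independent. Then*

$$\Pr\Big\{|\hat T_\delta(A)-\operatorname{tr}(A\Gamma)|\le C\sqrt{V(A)}\,\log^{3/2}(1/\delta)\Big\}\ge1-\delta .$$

**Remark 4.** Suppose that $\gamma_{ii}(t)$ and $\eta_i$ are bounded and $n_i\ge n\ge1$. Applying Theorem 3 to each pair of assets gives the max-norm rate $n^{-1/4}\log^{3/2}p$ with two noise moments. This does not contradict the lower bound of Shin, Kim and Fan (2021), whose target includes a multiple of the noise covariance. The FBRV estimator never estimates that covariance.

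### 5.3 Estimation of the bounding matrix

The estimator is unbiased whichever matrix is used to compute the gains, but its variance depends on that choice. One earlier trading day suffices to make a good choice.

**Theorem 4.** *Suppose that Assumption 1 holds on a pilot day, with $X$ continuous and $\Sigma/\nu\preceq\gamma(t)\preceq\Sigma$. The matrix $\Sigma$ is unknown. Suppose that we know $\nu\ge1$, an integer $b\ge1$, and a diagonal matrix $S_0$ with $\Sigma\preceq S_0\preceq2^b\Sigma$. If*

$$m_*\ge C\nu^6b^{3/2}\,p\log^2(ebN),$$

*then the procedure in Section A.5 returns a matrix $\hat S$ such that $\Sigma\preceq\hat S\preceq17\nu\Sigma$ with probability at least $1-1/N$.*

Suppose that the next day satisfies Assumption 1, with the pilot data included in $\mathcal F_0$. On the event in Theorem 4, Theorem 1 and Proposition 1(b) show that the FBRV estimator based on $\hat S$ has conditional mean squared error at most $C\kappa\nu^2V(A)$ for every $A$. The condition number of $\Sigma$ enters only logarithmically, through $b$.

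## 6 Conclusion

We have shown that one Riccati equation governs the estimation of every linear functional of a large volatility matrix from noisy, non-synchronous prices. It gives the minimax risk up to a logarithm in general, and the exact constant when noise dominates. Heavy tails cost nothing in mean squared error as long as the variances are finite.

For small noise, we have not determined the order of the risk within the logarithmic window. In our proof, the logarithm comes from trades that the other trades predict unusually well. Heavy-tailed durations, dependent noise, the separation of jumps, and adaptation when $p\gg m_*$ also remain open in this framework.

## References

Al Ahdab, M., Leth, J. and Tan, Z.-H. (2025). Optimal sensor scheduling and selection for continuous-discrete Kalman filtering with auxiliary dynamics. arXiv:2507.11240.

Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain "goodness of fit" criteria based on stochastic processes. *Ann. Math. Statist.* 23.

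Bhatia, R. (2007). *Positive Definite Matrices*. Princeton University Press.

Bibinger, M., Hautsch, N., Malec, P. and Reiß, M. (2014). Estimating the quadratic covariation matrix from noisy observations: Local method of moments and efficiency. *Ann. Statist.* 42.

Corsi, F., Peluso, S. and Audrino, F. (2015). Missing in asynchronicity: A Kalman-EM approach for multivariate realized covariance estimation. *J. Appl. Econometrics* 30.

Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. *Ann. Statist.* 44.

Fan, J. and Kim, D. (2018). Robust high-dimensional volatility matrix estimation for high-frequency factor model. *J. Amer. Statist. Assoc.* 113.

Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. *J. R. Stat. Soc. B* 75.

Fraser, D. and Potter, J. (1969). The optimum linear smoother as a combination of two optimum linear filters. *IEEE Trans. Automat. Control* 14.

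Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* 1.

Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* 5.

Gupta, V., Chung, T. H., Hassibi, B. and Murray, R. M. (2006). On a stochastic sensor selection algorithm with applications in sensor scheduling and sensor coverage. *Automatica* 42.

Hayashi, T. and Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. *Bernoulli* 11.

Holtz, S. (2018). Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.

Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Process. Appl.* 119.

Kallenberg, O. and Sztencel, R. (1991). Some dimension-free features of vector-valued martingales. *Probab. Theory Related Fields* 88.

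Kamath, G., Li, J., Singhal, V. and Ullman, J. (2019). Privately learning high-dimensional distributions. *Proc. COLT*.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. *Math. USSR Sbornik* 1.

Ogihara, T. (2015). Local asymptotic mixed normality property for nonsynchronously observed diffusion processes. *Bernoulli* 21.

Ogihara, T. (2018). Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. *Bernoulli* 24.

Opper, M. and Vivarelli, F. (1999). General bounds on Bayes errors for regression with Gaussian processes. *Adv. Neural Inf. Process. Syst.* 11.

Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* 39.

Shephard, N. and Xiu, D. (2017). Econometric analysis of multivariate realised QML: Estimation of the covariation of equity prices under asynchronous trading. *J. Econometrics* 201.

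Shin, M., Kim, D. and Fan, J. (2021). Adaptive robust large volatility matrix estimation based on high-frequency financial data. arXiv:2102.12752.

Sinopoli, B., Schenato, L., Franceschetti, M., Poolla, K., Jordan, M. I. and Sastry, S. S. (2004). Kalman filtering with intermittent observations. *IEEE Trans. Automat. Control* 49.

Sollich, P. and Halees, A. (2002). Learning curves for Gaussian process regression: Approximations and bounds. *Neural Comput.* 14.

Tao, M., Wang, Y. and Zhou, H. H. (2013). Optimal sparse volatility matrix estimation for high-dimensional Itô processes with measurement errors. *Ann. Statist.* 41.

Tropp, J. A. (2011). Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* 16.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* 14.

## A Appendix

### A.1 Proof of Proposition 1

For a given $D\succ0$, the unique positive definite solution of $PD^{-1}P=\Sigma$ is the geometric mean $\Sigma\#D$. It is increasing in both arguments, and $(s\Sigma)\#(tD)=\sqrt{st}\,(\Sigma\#D)$ (Bhatia, 2007, Chapter 4).

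On positive diagonal matrices, define

$$\mathcal T_\Sigma(D)=\operatorname{diag}\big[\{(\Sigma\#D)_{ii}+\eta_i\}/n_i\big].$$

This map is increasing, and $\mathcal T_\Sigma(tD)\preceq\sqrt t\,\mathcal T_\Sigma(D)$ for $t\ge1$. It is therefore a contraction with ratio $1/2$ for the complete metric $\max_i|\log(D_{ii}/D'_{ii})|$. This proves (a).

For (b), we have $\mathcal T_S(tD)\preceq tD$. Iterating $\mathcal T_S$ gives $D(S)\preceq tD$, and then $P(S)\preceq tP$.

For (c), the matrices $P^{-1}\Sigma$ and $D^{-1}P$ are equal and have eigenvalues $m_j$. This gives the two inequalities, and taking the trace gives the sum.

For (d), equation (3.1) gives $P_{ii}^2\le\Sigma_{ii}D_{ii}$. Hence $\rho^2\le x(1+\rho)$, which implies the claim. ∎

### A.2 Proof of Theorem 1

Put $q_i=P_{ii}+\eta_i$ and $T_i=I-g_ie_i^\top$. Direct calculation and (3.1) give

$$T_iPT_i^\top+\eta_ig_i^{\otimes2}=P-\frac{(Pe_i)^{\otimes2}}{q_i},\qquad \Sigma\preceq\sum_i\lambda_i(t)\frac{(Pe_i)^{\otimes2}}{q_i}\preceq\kappa\Sigma. \tag{A.1}$$

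Let $F(t)=F_k$ on $[t_k,t_{k+1})$, with $t_0=0$, and let $\xi(t)=X(t)-F(t)$. The processes below solve linear stochastic equations with bounded intensities, so their second moments are finite by Gronwall's inequality.

**Lemma 1.** *Start the forward filter at time $s$ from an $\mathcal F_s$-measurable vector. Let $\mathcal G\subset\mathcal F_s$ be a $\sigma$-field for which the intensities and a number $\beta\ge0$ are measurable. If $\mathrm E\{\xi(s)^{\otimes2}\mid\mathcal G\}\preceq(1+\beta)P$, then for $t\ge s$,*

$$\mathrm E\{\xi(t)^{\otimes2}\mid\mathcal G\}\preceq(1+\beta e^{-m_*(t-s)})P .$$

**Proof.** Let $S(t)$ be the left side, and let $\mathcal L_t(S)=\sum_i\lambda_i(t)(T_iST_i^\top-S)$. At a trade of asset $i$, $\xi$ becomes $T_i\xi-g_i\epsilon$. Hence

$$S'\preceq\Sigma+\mathcal L_t(S)+\sum_i\lambda_i\eta_ig_i^{\otimes2}.$$

Let $\varphi(t)=1+\beta e^{-m_*(t-s)}$. By (A.1) and $\Sigma\succeq m_*P$,

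$$(\varphi P-S)'\succeq\mathcal L_t(\varphi P-S)+\varphi'P+(\varphi-1)\Sigma\succeq\mathcal L_t(\varphi P-S).$$

The map $\mathcal L_t$ is a positive map minus a multiple of the identity, so its flow preserves positive semi-definiteness. Thus $\varphi P-S\succeq0$. ∎

**Proof of Theorem 1.** We first write the error as a martingale. Let $\Delta_k=F_k-F_{k-1}$ and $b_k=B_{k+1}-X(t_k)$. The $k$-th summand of (3.2) contributes

$$\xi(t_k-)^\top A\xi(t_k-)-\xi(t_k)^\top A\xi(t_k)+2\Delta_k^\top Ab_k$$

to $\operatorname{tr}(A\hat\Gamma)$, and the last term contributes $\xi(1)^\top A\xi(1)$. Itô's formula for $\xi^\top A\xi$, with $\xi(0)=0$, gives

$$\operatorname{tr}\{A(\hat\Gamma-\Gamma)\}=2\int_0^1\xi(t-)^\top A\,dX(t)+2\sum_k\Delta_k^\top Ab_k .$$

The backward recursion reads

$$b_K=X(1)-X(t_K),\qquad b_{k-1}=T_{i_k}b_k+g_{i_k}\epsilon_k+X(t_k)-X(t_{k-1}).$$

Define $z_0=0$ and $z_k=T_{i_k}^\top z_{k-1}+A\Delta_k$. Then

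$$\Delta_k^\top Ab_k=z_k^\top b_k-z_{k-1}^\top b_{k-1}+z_{k-1}^\top\{g_{i_k}\epsilon_k+X(t_k)-X(t_{k-1})\}. \tag{A.2}$$

Let $z(t)=z_k$ on $[t_k,t_{k+1})$, and let $y=A\xi+z$. Both processes are adapted. Summing (A.2), we obtain

$$\operatorname{tr}\{A(\hat\Gamma-\Gamma)\}=2\int_0^1y(t-)^\top dX(t)+2\sum_kz_{k-1}^\top g_{i_k}\epsilon_k. \tag{A.3}$$

The two terms are orthogonal martingales. Hence the error has mean zero, and its second moment is at most $4\mathcal V$, where

$$\mathcal V=\mathrm E\int_0^1\Big\{y^\top\Sigma y+\sum_i\lambda_i\eta_i(g_i^\top z)^2\Big\}dt .$$

Now let $\Phi=y^\top Py$. Between trades, $dy=A\,dX$. At a trade of asset $i$, the terms $A\Delta_k$ cancel, and $y$ jumps by $-e_i\,g_i^\top z$. Put $u=(Py)_i$ and $v=(PA\xi)_i$, evaluated just before the trade, so that $g_i^\top z=(u-v)/q_i$. The jump of $\Phi$ satisfies

$$\Delta\Phi+\eta_i(g_i^\top z)^2=\frac{-2u(u-v)+(u-v)^2}{q_i}=\frac{v^2-u^2}{q_i}.$$

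We take expectations in Itô's formula and use both inequalities in (A.1). This yields

$$\mathrm E\Phi(1)+\mathcal V\le\mathrm E\Phi(0)+\operatorname{tr}(APA\Sigma)+\kappa\,\mathrm E\int_0^1\xi^\top A\Sigma A\xi\,dt. \tag{A.4}$$

Here $\Phi(0)=0$, and $\mathrm E\,\xi(t)^{\otimes2}\preceq P$ by Lemma 1. Therefore $4\mathcal V\le4(1+\kappa)\operatorname{tr}(A\Sigma AP)$. ∎

**Proof of Remark 2.** Doubling $\Sigma$ and $\eta$ doubles $P$ and leaves the gains unchanged. The right side of (A.3) acquires the terms

$$\epsilon_o^\top A\epsilon_o+\epsilon_c^\top A\epsilon_c+2y(1)^\top\epsilon_c .$$

With the doubled parameters, the last term has variance at most $4\mathrm E\Phi(1)$ and is orthogonal to the two martingales. By (A.4), the total variance of these three terms is at most $16\operatorname{tr}(APAP)+32\operatorname{tr}(A\Sigma AP)\le6V(A)$.

Lemma 1 handles the opening margin. For a closing margin of length $h$, apply (A.2) and (A.4) on that margin, with $A=0$ and initial value $z=w$. Then $(\mathrm E\Phi)'\le-m_*\mathrm E\Phi$. The error of the backward filter in the direction $w$ is centered, with variance at most $(1+\beta e^{-m_*h})w^\top Pw$. ∎

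### A.3 Proofs of Theorem 2 and Corollary 1

We use two formulas for a Poisson process $\Psi$ with finite intensity measure $\mu$ (Last and Penrose, 2017, Chapters 4 and 19). The Mecke formula states that

$$\mathrm E\sum_{a\in\Psi}f(a,\Psi\setminus a)=\int\mathrm Ef(a,\Psi)\,\mu(da),$$

and likewise for ordered pairs of distinct points, with $\mu\otimes\mu$. The perturbation formula states that, for bounded $f$ and intensity $s\mu$,

$$\frac d{ds}\mathrm Ef(\Psi)=\int\mathrm E\{f(\Psi\cup a)-f(\Psi)\}\,\mu(da).$$

**Lemma 2 (Resolvent inequality).** *Let $a\mapsto v_a$ be a bounded measurable map into a separable real Hilbert space. Put*

$$\mathcal C=\Big(I+\sum_{a\in\Psi}v_a^{\otimes2}\Big)^{-1},\qquad r_a=1+\langle v_a,\mathcal Cv_a\rangle,\qquad Q=\int\mathrm E(r_a^{-1})\,v_a^{\otimes2}\,\mu(da).$$

*Then $\mathrm E\,\mathcal C\succeq(I+Q)^{-1}$.*

**Proof.** Fix a vector $x$, and put

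$$f_a=\langle x,v_a\rangle,\qquad\Pi=I-\mathcal C,\qquad\zeta=\int f_ar_a^{-1}v_a\,\mu(da).$$

Adding the point $a$ to $\Psi$ changes $\mathcal Cv_a$ into $\mathcal Cv_a/r_a$. Since $\Pi x=\sum_{a\in\Psi}f_a\mathcal Cv_a$, the Mecke formula gives $\mathrm E\,\Pi x=\mathrm E\,\mathcal C\zeta$. Hence $\tilde x=\mathcal C(x+\zeta)$ satisfies $\mathrm E\tilde x=x$ and

$$\mathrm E\langle\tilde x,\mathcal C^{-1}\tilde x\rangle=\|x\|^2+\mathrm E\langle x,\Pi x\rangle+\mathrm E\langle\zeta,\mathcal C\zeta\rangle. \tag{A.5}$$

Let $k_{ab}=\langle v_a,\mathcal Cv_b\rangle/\sqrt{r_ar_b}$ and $h_a=f_a/\sqrt{r_a}$. The kernel $k$ is positive semi-definite, and $|k_{ab}|$ is bounded away from one. By definition,

$$\langle\zeta,\mathcal C\zeta\rangle=\iint h_ah_bk_{ab}\,\mu(da)\mu(db).$$

Next, $\langle x,\Pi x\rangle=\sum_{a,b\in\Psi}f_af_b\Omega_{ab}$, where $\Omega$ is the inverse of $I+(\langle v_a,v_b\rangle)_{a,b\in\Psi}$. By Schur complements,

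$$\Omega_{aa}=\frac1{r_a},\qquad\Omega_{ab}=-\frac{k_{ab}}{\sqrt{r_ar_b}\,(1-k_{ab}^2)}\quad(a\ne b),$$

where the right sides are computed from $\Psi\setminus a$ and $\Psi\setminus\{a,b\}$, respectively. The Mecke formula gives

$$\mathrm E\langle x,\Pi x\rangle=\langle x,Qx\rangle-\mathrm E\iint h_ah_b\frac{k_{ab}}{1-k_{ab}^2}\,\mu(da)\mu(db).$$

Thus (A.5) equals

$$\langle x,(I+Q)x\rangle-\sum_{l\ge1}\mathrm E\iint h_ah_b\,k_{ab}^{2l+1}\,\mu(da)\mu(db).$$

Every integral in this sum is nonnegative by the Schur product theorem. For any $y$, we conclude that

$$\mathrm E\langle y,\mathcal Cy\rangle\ge\mathrm E\{2\langle y,\tilde x\rangle-\langle\tilde x,\mathcal C^{-1}\tilde x\rangle\}\ge2\langle y,x\rangle-\langle x,(I+Q)x\rangle .$$

Taking $x=(I+Q)^{-1}y$ completes the proof. ∎

We apply Lemma 2 first to a stationary model. Let $Z$ be a centered Gaussian process on $\mathbb R$ with covariance $\Sigma e^{-|u-u'|}$. Its $i$-th coordinate is observed at Poisson times of intensity $n_i$, with Gaussian noise of variance $\eta_i'>0$, where $\eta_i'\ge\eta_i$. Let $R_i$ be the conditional variance of $Z_i(0)$ given all observations. It is a function of the observation times.

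**Lemma 3.** *Let $m_*\ge1$ and $L'=1+\log(1+\max_iP_{ii}/\eta_i')$. Then*

$$W:=\operatorname{diag}\big[n_i\,\mathrm E\{(\eta_i'+R_i)^{-1}\}\big]\preceq4L'^2D^{-1}.$$

**Proof.** We first bound the lower tail of $R_i$. For an integer $k\ge1$, let $R_i^{(k)}$ be the conditional variance when all intensities are multiplied by $k$. This design is a superposition of $k$ independent copies of the original one, so

$$\Pr(R_i^{(k)}>s)\le\Pr(R_i>s)^k .$$

On the other hand, $kR_i^{(k)}$ is the conditional variance for the process $\sqrt k\,Z(\cdot/k)$, observed with intensities $n_i$ and noise variances $k\eta_i'$. This process has spectral density $2\Sigma/(k^{-2}+\omega^2)$, which dominates that of $Z$. Conditional variances increase with the covariances of the signal and the noise. Hence $kR_i^{(k)}$ stochastically dominates $R_i$, and

$$\Pr(R_i>ks)\le\Pr(R_i>s)^k .$$

Summing over $k\ge0$ gives $\mathrm ER_i\le s/\Pr(R_i\le s)$. Thus, if $\mathrm ER_i\ge r>0$, then $R_i$ stochastically dominates the uniform distribution on $(0,r)$, and

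$$\mathrm E\frac1{\eta_i'+R_i}\le\frac{\log(1+r/\eta_i')}{r}\le\frac{1+\log(1+r/\eta_i')}{\eta_i'+r}. \tag{A.6}$$

We next bound $\mathrm ER_i$ from below. Let $\tau^2=\max(1,2\max_iW_{ii}D_{ii})$, which is finite because $\eta_i'>0$. Represent $Z_i(u)$ by the vector

$$\phi_{i,u}(x)=\sqrt2\,e^{x-u}\,1(x<u)\,\Sigma^{1/2}e_i\ \in L^2(\mathbb R;\mathbb R^p).$$

Apply Lemma 2 to the observations in $[-T,T]$, with $v_{(i,u)}=\phi_{i,u}/\sqrt{\eta_i'}$. Discarding observations increases conditional variances, so

$$Q\preceq\sum_iW_{ii}\int_{\mathbb R}\phi_{i,u}^{\otimes2}\,du .$$

The right side is the Fourier multiplier $2\Sigma^{1/2}W\Sigma^{1/2}/(1+\omega^2)$, which is at most $\tau^2M^2/(1+\omega^2)$. Letting $T\to\infty$, we get

$$\mathrm ER_i\ge\frac1\pi\int_{\mathbb R}\big[\Sigma^{1/2}\{(1+\omega^2)I+\tau^2M^2\}^{-1}\Sigma^{1/2}\big]_{ii}\,d\omega=\big[\Sigma^{1/2}(I+\tau^2M^2)^{-1/2}\Sigma^{1/2}\big]_{ii}\ge\frac{P_{ii}}{\sqrt2\,\tau},$$

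where the last step uses $\tau m_*\ge1$.

Now (A.6) with $r=P_{ii}/(\sqrt2\tau)$ gives $W_{ii}D_{ii}\le\sqrt2\,\tau L'$. Hence $\tau^2\le2\sqrt2\,\tau L'$, that is, $\tau^2\le8L'^2$. This proves the lemma. ∎

**The Gaussian submodel.** Let $X$ be a Brownian motion started at zero, with covariance $\Sigma^{1/2}(I+\Theta)\Sigma^{1/2}$. Let the noise be independent Gaussian with variances $\eta_i$. Given the trading times, $X(1)$ is independent of the noisy bridge observations $Y_k-t_kX_{i_k}(1)$.

Let $\mathcal H$ be the space of functions in $L^2([0,1];\mathbb R^p)$ with integral zero. A $p\times p$ matrix acts on $\mathcal H$ pointwise. Put

$$\chi_t=1_{[0,t]}-t,\qquad u_{i,t}=\Sigma^{1/2}e_i\chi_t .$$

Let $U:\mathbb R^K\to\mathcal H$ have columns $u_{i_k,t_k}$, and define

$$\Pi=U\{U^\top U+\operatorname{diag}(\eta_{i_k})\}^{-1}U^\top .$$

The inverse exists almost surely, and $0\preceq\Pi\preceq I$. The Fisher information at $\Theta=0$ in a symmetric direction $H$ is

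$$\mathcal I(H)=\tfrac12\|H\|_F^2+\tfrac12\,\mathrm E\operatorname{tr}(\Pi H\Pi H), \tag{A.7}$$

where the first norm is that of a $p\times p$ matrix.

Let $\tilde A=\Sigma^{1/2}A\Sigma^{1/2}$ and $V=V(A)=8\operatorname{tr}(\tilde A^2M^{-1})$. We choose $G=M^{-1}\tilde A$ and $H=G+G^\top$. Then

$$\operatorname{tr}(G^\top MG)=V/8,\qquad\operatorname{tr}(\tilde AH)=V/4,\qquad\|H\|_F^2\le V/(2m_*). \tag{A.8}$$

**Lemma 4.** *If $m_*\ge1$, then $\mathcal I(H)\le CLV$.*

**Proof.** By the triangle inequality and $\Pi\preceq I$,

$$\operatorname{tr}(\Pi H\Pi H)=\|\Pi^{1/2}H\Pi^{1/2}\|_F^2\le4\operatorname{tr}(G^\top\Pi G).$$

It therefore suffices to show that $\mathrm E\operatorname{tr}(G^\top\Pi G)\le CLV$.

We first add a little noise. Proposition 1(c) gives $N\ge1$ and $P_{ii}\le\Sigma_{ii}$. Put $s=N^{-3}$ and $\eta_i'=\eta_i+s\Sigma_{ii}/4$, so that $L'\le CL$. Let $\Pi'$ be defined with $\eta'$ in place of $\eta$.

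Let $\mathcal E$ be the event that the intervals $(t_k-s/2,t_k+s/2)$ are disjoint and contained in $[0,1]$. On $\mathcal E$, given the path outside these intervals, the values $X_{i_k}(t_k)$ are independent with variances $s\Sigma_{i_ki_k}/4$. Hence $U^\top U\succeq\operatorname{diag}(s\Sigma_{i_ki_k}/4)$, and so $\Pi\preceq2\Pi'$ on $\mathcal E$.

On $\mathcal E^c$, we use $\operatorname{tr}(G^\top\Pi G)\le K\|G\|_2^2\le KV/8$. Counting close pairs and points near the ends with the Mecke formula gives

$$\mathrm E(K1_{\mathcal E^c})\le2sN^2(N+2)+2sN(N+1)\le10 .$$

Therefore

$$\mathrm E\operatorname{tr}(G^\top\Pi G)\le2\,\mathrm E\operatorname{tr}(G^\top\Pi'G)+2V. \tag{A.9}$$

Next, divide the bridge by $\sqrt{t(1-t)}$ and use the time $u=\frac12\log\{t/(1-t)\}$. The result is the process $Z$. In the new time, the intensities are $2n_it(1-t)\le n_i$, and the noise variances are at least $\eta_i'$. Hence the conditional variance of the $i$-th bridge coordinate at time $t$ stochastically dominates $t(1-t)R_i$.

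Apply Lemma 2 with $v_{(i,t)}=u_{i,t}/\sqrt{\eta_i'}$, and then Lemma 3. We obtain

$$\mathrm E\,\Pi'\preceq I-(I+4L'^2M^2\otimes\mathcal K)^{-1},\qquad\mathcal K=\int_0^1\frac{\chi_t^{\otimes2}}{t(1-t)}\,dt .$$

The nonzero eigenvalues of $\mathcal K$ are $1/\{l(l+1)\}$, $l\ge1$ (Anderson and Darling, 1952). Since $\sum_{l\ge1}a^2/(a^2+l^2)\le\pi a/2$, we get

$$\mathrm E\operatorname{tr}(G^\top\Pi'G)\le\pi L'\operatorname{tr}(G^\top MG)=\pi L'V/8 .$$

Together with (A.7)–(A.9), this proves the lemma. ∎

For the sharp constant, suppose that $\rho\le1$ and put

$$M_0=\{\Sigma^{1/2}\operatorname{diag}(n_i/\eta_i)\Sigma^{1/2}\}^{1/2}.$$

Operator monotonicity of the square root gives $M\preceq M_0\preceq\sqrt{1+\rho}\,M$. Define $G_0$, $H_0$ and $V_0$ as above, with $M_0$ in place of $M$. They satisfy (A.8), and $V_0\ge V/\sqrt{1+\rho}$.

**Lemma 5.** *If $\rho\le1$, then $\mathcal I(H_0)\le(1+C\rho^{1/5}+4/m_*)\,V_0/16$.*

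**Proof.** In this proof we write $G$, $H$ and $V$ for $G_0$, $H_0$ and $V_0$. We work in a basis where $M_0=\operatorname{diag}(\mu_j)$.

Use the notation of Lemma 2 with $v_{(i,t)}=u_{i,t}/\sqrt{\eta_i}$, so that $\Pi=I-\mathcal C$. Let

$$\hat Q=\sum_{a\in\Psi}v_a^{\otimes2},\qquad Q_0=\mathrm E\hat Q,\qquad\mathcal C_0=(I+Q_0)^{-1},\qquad\Pi_0=I-\mathcal C_0,\qquad\Delta=\Pi-\Pi_0 .$$

Since $Q_0=M_0^2\otimes\int_0^1\chi_t^{\otimes2}dt$, the eigenvalues of $\Pi_0$ are $\theta_{jl}=\mu_j^2/(\mu_j^2+\pi^2l^2)$. Comparing sums with integrals gives

$$\operatorname{tr}(G^\top\Pi_0G)\le\frac V{16},\qquad\operatorname{tr}(\Pi_0H\Pi_0H)\le\sum_{j,k}H_{jk}^2\frac{\mu_j\mu_k}{2(\mu_j+\mu_k)}=\frac V8. \tag{A.10}$$

We first show that $\Delta$ is small. For $0<s\le1$, let $\bar{\mathcal C}_s$ be the mean of $\mathcal C$ under the intensities $sn_i$. The parameters $(\Sigma,sn,\eta/s)$ have Riccati solution $P/s$. A conditional variance is at most the mean squared error of the forward filter, so Lemma 1 gives $\mathrm Er_a\le1+\rho/s$. By the perturbation formula and the Cauchy–Schwarz inequality,

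$$\frac d{ds}\bar{\mathcal C}_s=-\int\mathrm E\frac{(\mathcal Cv_a)^{\otimes2}}{r_a}\,\mu(da)\preceq-\frac{\bar{\mathcal C}_sQ_0\bar{\mathcal C}_s}{1+\rho/s}.$$

Thus $\frac d{ds}\bar{\mathcal C}_s^{-1}\succeq Q_0/(1+\rho/s)$. Integration gives

$$(\mathrm E\,\mathcal C)^{-1}\succeq I+(1-\rho')Q_0,\qquad\rho'=\rho\log(1+1/\rho)<1,$$

and hence $\mathrm E\,\mathcal C-\mathcal C_0\preceq\rho'\Pi_0$.

With $\Xi=\hat Q-Q_0$, the resolvent identity gives $\Delta=\mathcal C\,\Xi\,\mathcal C_0$ and

$$\Delta^2\preceq\mathcal C_0\Xi\,\mathcal C\,\Xi\,\mathcal C_0=\mathcal C-\mathcal C_0+\mathcal C_0\Xi\,\mathcal C_0 .$$

Taking expectations, we obtain

$$0\preceq\mathrm E\Delta^2\preceq-\mathrm E\Delta\preceq\rho'\Pi_0. \tag{A.11}$$

In particular, $\mathrm E\operatorname{tr}(\Delta H\Pi_0H)\le0$, so

$$\mathrm E\operatorname{tr}(\Pi H\Pi H)\le V/8+\mathrm E\operatorname{tr}(\Delta H\Delta H).$$

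Expanding $H=G+G^\top$ and using $\|\Delta\|_2\le1$ gives

$$\operatorname{tr}(\Delta H\Delta H)\le2\|\Delta G\|_F^2+2\|G^\top\Delta G\|_* .$$

By (A.10) and (A.11), $\mathrm E\|\Delta G\|_F^2\le\rho'V$.

It remains to bound the trace norm. For $a\ge1$, let $J$ project onto the eigenvectors of $\Pi_0$ with $\pi l\le a\mu_j$, and let $J^\perp=I-J$. Using $\sum_{l>x}l^{-2}\le2/x$, we have

$$\|JG\|_F^2\le aV,\qquad\operatorname{tr}(G^\top J^\perp\Pi_0G)\le V/a .$$

Write $\Delta=J\Delta+J^\perp\Pi-J^\perp\Pi_0$. Then

$$\|G^\top\Delta G\|_*\le\|JG\|_F\|\Delta G\|_F+\|\Pi^{1/2}J^\perp G\|_F\|\Pi^{1/2}G\|_F+V/a .$$

Since $\mathrm E\,\Pi\preceq\Pi_0$, the mean of the right side is at most $(\sqrt{a\rho'}+a^{-1/2}+a^{-1})V$. Take $a=\rho'^{-1/2}$ and note that $\rho'^{1/4}\le C\rho^{1/5}$. The lemma now follows from (A.7) and (A.8). ∎

**Proof of Theorem 2.** We may assume that $A\ne0$. Consider the covariances

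$$\Sigma^{1/2}\{(1-\delta)I+\Theta\}\Sigma^{1/2},\qquad\|\Theta\|_2\le\delta\le1/4 .$$

They lie between $(1-2\delta)\Sigma$ and $\Sigma$. The covariance matrix of the data is therefore at least $1-2\delta$ times its value at $\Sigma$, and its derivative in $\Theta$ is unchanged. So the information in the direction $H$ is at most $(1-2\delta)^{-2}\mathcal I(H)$.

Let $\Theta$ have a compactly supported prior density $\varpi$ whose square root is Lipschitz. The van Trees inequality (Gill and Levit, 1995) shows that every estimator of $\operatorname{tr}(A\Gamma)$ has Bayes risk at least

$$\frac{\{\operatorname{tr}(\tilde AH)\}^2}{(1-2\delta)^{-2}\mathcal I(H)+4\int(\partial_H\sqrt\varpi)^2}. \tag{A.12}$$

Take $\Theta=\theta H$, with the squared-cosine density on $|\theta|\le\delta/\|H\|_F$. The prior term in (A.12) is then $\pi^2\|H\|_F^2/\delta^2\le CV/(m_*\delta^2)$.

Part (a) follows from (A.8) and Lemma 4, with $\delta=1/4$. Part (b) is trivial for $\rho>1$. For $\rho\le1$, it follows by using $H_0$, Lemma 5 and $\delta=m_*^{-1/3}/4$. ∎

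**Proof of Corollary 1.** Let $\{\tilde A_l\}$ be a Frobenius-orthonormal basis of the symmetric matrices, and put $A_l=\Sigma^{-1/2}\tilde A_l\Sigma^{-1/2}$. Since $\sum_l\tilde A_l^2=(p+1)I/2$, we have $p^{-1}\sum_lV(A_l)=V_F$. Theorem 1 gives the upper bound.

For the lower bound we need one prior for all $l$. On the symmetric matrices, take

$$\varpi(\Theta)\propto\psi(\|\Theta\|_2/\delta)^2\exp(-C_0p\|\Theta\|_F^2/\delta^2),\qquad\psi(x)=\min\{1,2(1-x)_+\}.$$

A standard Gaussian symmetric matrix has expected spectral norm $O(\sqrt p)$. So, for a large universal $C_0$, the normalized Gaussian factor gives probability at least $1/2$ to $\{\|\Theta\|_2\le\delta/2\}$. Differentiating the two factors then gives

$$4\int(\partial_H\sqrt\varpi)^2\le Cp\|H\|_F^2/\delta^2\qquad\text{for every }H .$$

Apply (A.12) to each $A_l$, with $\delta=1/4$ or $\delta=(p/m_*)^{1/3}/4$ as in the preceding proof, and sum over $l$. ∎

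### A.4 Proof of Theorem 3

We use the median-of-means argument (see Devroye et al., 2016) conditionally on $X$. The parameters $(\Sigma,n/k,k\eta)$ have Riccati solution $kP$ and the same gains $g_i$. By Theorem 1, the error $\mathcal D$ of one group satisfies $\mathrm E\mathcal D^2\le kV(A)$.

Let $\zeta$ denote the trading times and noises of that group. By (A.3),

$$\mathcal D=f_0+\int_0^1f_1(t)^\top dX(t)+\int_0^1\Big\{\int_0^tf_2(t,s)\,dX(s)\Big\}^\top dX(t),$$

where $f_0$, $f_1$ and $f_2$ depend only on $\zeta$. When $X$ is a Brownian motion with covariance $\Sigma$, the three terms are orthogonal. Therefore

$$\mathrm Ef_0^2+\mathrm E\int\|\Sigma^{1/2}f_1\|^2+\mathrm E\iint_{s<t}\|\Sigma^{1/2}f_2\Sigma^{1/2}\|_F^2\le kV(A).$$

Now regard the $f_j$ as deterministic functions with values in the Hilbert space $L^2(\text{law of }\zeta)$. For $q\ge2$, a continuous Hilbert-valued martingale $\mathcal M$ started at zero satisfies

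$$\|\mathcal M_1\|_{L^q}\le C\sqrt q\,\big\|(\operatorname{tr}\langle\mathcal M\rangle_1)^{1/2}\big\|_{L^q}.$$

This is the Burkholder–Davis–Gundy inequality combined with the reduction to two dimensions of Kallenberg and Sztencel (1991). Apply it once to the single integral and twice to the double integral, using Minkowski's inequality and $\gamma\preceq\Sigma$. For $s(X)=\{\mathrm E(\mathcal D^2\mid X)\}^{1/2}$, this gives

$$\|s(X)\|_{L^q}\le Cq\sqrt{kV(A)} .$$

Take $q=\log(2/\delta)$. By Markov's inequality, $s(X)\le Cq\sqrt{kV(A)}$ with probability at least $1-\delta/2$.

Given $X$, the groups are independent, and each has $|\mathcal D|\le2s(X)$ with probability at least $3/4$. By Hoeffding's inequality, the median violates this bound with probability at most $e^{-k/8}\le\delta/2$. ∎

### A.5 Proof of Theorem 4

We improve the bound $S_0$ in $b$ rounds, in the spirit of the recursive preconditioning of Kamath et al. (2019). For large universal constants $C_1$ and $C_2$, put

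$$\ell=\log(ebN),\qquad\varepsilon=\frac1{80\nu},\qquad k=\lceil C_1\nu^4p\ell\rceil,\qquad h=\frac1{3kb},$$

$$\underline m=\frac{C_2\nu\ell}h,\qquad\overline m=\sqrt{10\nu b}\;\underline m .$$

The assumption of the theorem gives $m_*\ge2\overline m$, and in particular $p\le N$.

**The procedure.** Each round uses $k$ new consecutive blocks $[s,s+3h]$. Let $S$ be the current matrix. In a block, let $\mathcal E$ be the event that every asset trades in $(s,s+h]$. On $\mathcal E$, start the forward filter at time $s+h$ from the first prices observed in the block, with gains computed from $S$. Define

$$x=h^{-1/2}1_{\mathcal E}\{F(s+3h)-F(s+2h)\},\qquad\tilde x=x\,1(x^\top S^{-1}x\le96\nu^2p).$$

Let $\bar S$ be the average of $\tilde x^{\otimes2}$ over the $k$ blocks. The next matrix is

$$S'=4\nu(\bar S+2\varepsilon S)+\overline m^2D(S).$$

The output $\hat S$ is the matrix obtained after $b$ rounds.

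**One round.** Suppose that $\Sigma\preceq S$ and $m_*(S)\ge\underline m$. Write $\mathrm E_s$ for expectation given $\mathcal F_s$. By Proposition 1(c), $n_i\ge m_*(S)$, so

$$\Pr(\mathcal E^c\mid\mathcal F_s)\le pe^{-\underline mh}\le1/(24\nu^2).$$

The same proposition gives $P(S)^{-1}\preceq D(S)^{-1}$ and $\operatorname{tr}\{D(S)^{-1}S\}\le N^2$. Hence

$$\mathrm E_s\{1_{\mathcal E}\,\xi(s+h)^\top P(S)^{-1}\xi(s+h)\}\le\sum_i\frac{S_{ii}+\eta_i}{D(S)_{ii}}\le2N^2 .$$

Apply Lemma 1 at time $s+h$, with $\beta=\xi(s+h)^\top P(S)^{-1}\xi(s+h)$. It gives $\mathrm E_s\{1_{\mathcal E}\,\xi(t)^{\otimes2}\}\preceq2P(S)$ for $t\ge s+2h$. Thus $x=1_{\mathcal E}\,u+v$, where

$$u=h^{-1/2}\{X(s+3h)-X(s+2h)\},\qquad\mathrm E_sv^{\otimes2}\preceq8P(S)/h\preceq\varepsilon S .$$

We have $\Sigma/\nu\preceq\mathrm E_su^{\otimes2}\preceq\Sigma$, and Itô's formula gives $\mathrm E_s(w^\top u)^4\le3(w^\top\Sigma w)^2$ for every $w$. Let $\mathcal B$ be the event that $\mathcal E$ fails or $x$ is truncated. Since $\mathrm E_s(x^\top S^{-1}x)\le4p$, its conditional probability is at most $1/(12\nu^2)$. By the Cauchy–Schwarz inequality,

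$$\mathrm E_s\{(w^\top u)^21_{\mathcal B}\}\le w^\top\Sigma w/(2\nu).$$

Together with $(w^\top\tilde x)^2\ge\frac12(w^\top u)^21_{\mathcal B^c}-(w^\top v)^2$, this yields

$$\Sigma/(4\nu)-\varepsilon S\preceq\mathrm E_s\tilde x^{\otimes2}\preceq2\Sigma+2\varepsilon S .$$

The martingale differences $S^{-1/2}(\tilde x^{\otimes2}-\mathrm E_s\tilde x^{\otimes2})S^{-1/2}$ have norm at most $96\nu^2p$ and conditional variance at most $384\nu^2pI$. By the matrix Freedman inequality (Tropp, 2011), their average exceeds $\varepsilon$ in spectral norm with probability at most

$$2p\exp\{-ck\varepsilon^2/(\nu^2p)\}\le1/(bN).$$

Outside this event,

$$\Sigma+\overline m^2D(S)\preceq S'\preceq8\nu\Sigma+S/4+\overline m^2D(S). \tag{A.13}$$

**Induction.** Since $S_0$ is diagonal, its effective sample sizes solve $m+\eta_im^2/(S_0)_{ii}=n_i$. Proposition 1(c) gives

$$n_i=\frac{P_{ii}+\eta_i}{D_{ii}}\ge m_*+\frac{\eta_im_*^2}{\Sigma_{ii}} .$$

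Hence $m_*(S_0)\ge m_*\ge\overline m$.

By (A.13), $S'\preceq tS$ with $t=9\nu+\overline m^2/m_*(S)^2$. Proposition 1(b) then gives $D(S')\preceq tD(S)\preceq tS'/\overline m^2$, so that

$$m_*(S')^{-2}\le9\nu\,\overline m^{-2}+m_*(S)^{-2}.$$

Consequently, $m_*(S)^{-2}\le10\nu b\,\overline m^{-2}=\underline m^{-2}$ and $\Sigma\preceq S$ persist through the $b$ rounds. Thus (A.13) holds in every round with probability at least $1-1/N$.

Finally, suppose that $S\preceq a\Sigma$ with $a\ge1$. Then $\overline m^2D(S)\preceq a\overline m^2\Sigma/m_*^2\preceq a\Sigma/4$, and (A.13) gives $S'\preceq(8\nu+a/2)\Sigma$. Starting from $a=2^b$, we obtain $\Sigma\preceq\hat S\preceq(16\nu+1)\Sigma\preceq17\nu\Sigma$. ∎
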